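\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\nn}{\mathsf{n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}

\title{BFV resolution of the singular reduced phase space of gravity\\ with gauge and matter fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

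\begin{document}
\maketitle

\begin{abstract}
We compute the low-degree BFV cohomology, on all smooth functionals, of $3+1$-dimensional Palatini--Cartan gravity with Yang--Mills, scalar and spinor fields on a closed non-null boundary. The constraint set is allowed to be singular. If the centre of the gauge algebra acts effectively on the scalars, the cohomology vanishes in negative degrees. In degree zero it is the algebra of smooth functions on the reduced phase space, except possibly at stationary solutions without a maximal slice. There is no exception for pure gravity or for time-like boundaries.
\end{abstract}
\tableofcontents

\section{Introduction}

In this paper we prove that the BFV complex of general relativity, coupled to gauge and matter fields, resolves the reduced phase space also where this space is singular. Two facts are needed: (i) the Koszul complex of the constraints is exact, and (ii) the constraints generate the ideal of all smooth functionals that vanish on their zero locus.

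The boundary structure of Palatini--Cartan gravity was worked out in \cite{CS,CCS}. It was extended to scalar, Yang--Mills and spinor fields by Canepa, Cattaneo and Fila-Robattino \cite{CCF}, and to the standard model in \cite{CCFT}. These works provide a symplectic space, first class constraints and a solution of the classical master equation. Such data are meant as a starting point for quantization, because their cohomology in degree zero should be the algebra of functions on the reduced phase space (see \cite{RS} for a review). This identification is taken from the general theory \cite{FHST,Sta,Sch}, which assumes regular constraints. The results on local BRST cohomology \cite{BBH} need regularity only in jet space, but they concern local forms and not general functionals.

On a closed boundary the constraints of gravity are not regular. Their linearization fails to be surjective exactly at the data with symmetries \cite{Mon}, and there the constraint set has singularities, described in \cite{FMM,AMM} under a constant mean curvature hypothesis. Flat tori and the slices of de Sitter and Kasner space-times are such data. These are the points at which a cohomological replacement of the quotient is wanted, and at singular points both (i) and (ii) can fail \cite{AGJ}. The closest positive results are finite dimensional. Bordemann, Herbig and Pflaum \cite{BHP} carried out singular BFV reduction under the hypotheses (i) and (ii), and Herbig and Schwarz \cite{HS} characterized the Hamiltonian actions of compact groups that satisfy them. Their tools are the symplectic slice theorem and Malgrange's theorems on analytic ideals. The first is missing in gravity, whose constraints are not the momentum map of a group action \cite{BSW}; for the same reason the infinite dimensional normal forms of \cite{DR} do not apply. The second does not cover singularities that depend on infinitely many variables.

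Our main result is Theorem \ref{thm:main}. Under a necessary condition on the centre of the gauge algebra, it establishes (i) on the whole phase space. It establishes (ii) at every point except possibly at stationary solutions whose development has no maximal slice. By Corollary \ref{cor:main}, for pure gravity with any cosmological constant, with or without spinors, and for all the coupled theories on a time-like boundary, the BFV complex is a resolution with no exception.

The reason why gravity behaves better than finite dimensional systems is that it has infinitely many local degrees of freedom. Near a symmetric solution the constraints reduce to finitely many equations, and short gravitational waves give their quadratic parts infinite index. We show that, for a map with sufficiently indefinite quadratic part, functions can be extended off the singular fibres by linear operators depending smoothly on the fibre (Theorem \ref{thm:ext}). These operators replace the tubular neighbourhood of the regular theory.

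Section \ref{s:prelim} fixes the setting. Section \ref{s:sing} proves (i) and (ii) at non-stationary data and Section \ref{s:stat} treats the stationary ones. In Section \ref{s:BFV} we add the spinors and the ghosts. The proof of Theorem \ref{thm:ext} is in Appendix \ref{a:tech}.

\begin{remark}
Several ingredients are classical. The ellipticity of the constraints and their reduction to finitely many equations go back to \cite{Mon,FMM}, the energy of short waves to \cite{Isa}, and the use of index bounds to prove openness of quadratic maps to Agrachev (see \cite[Ch.~20]{AS}). Section \ref{s:stat} uses the decoupling of a constant mean curvature from the momentum constraint, familiar from the conformal method. We do not treat null boundaries, and we do not know whether the exceptional solutions mentioned above exist in the presence of matter.
\end{remark}

\section{Preliminaries}\label{s:prelim}

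\subsection{The boundary data}

Let $\Sigma$ be a closed connected oriented three-manifold. As in \cite{CCF}, $\Omega^{a,b}$ denotes the $a$-forms on $\Sigma$ with values in the $b$-th exterior power of the Minkowski bundle, whose metric is $\eta$. The gravitational fields are a coframe $e\in\Omega^{1,1}$ with nondegenerate metric $g=\eta(e,e)$, and a Lorentz connection $\omega$. A fixed section $e_n$ completes $e$ to a frame, and $\omega$ satisfies the structural constraint $e_nd_\omega e\in e\wedge\Omega^{1,1}$. We write $n$ for the unit normal to the image of $e$ and $\epsilon=\eta(n,n)$. Thus $\Sigma$ is space-like if $\epsilon=-1$ and time-like if $\epsilon=1$.

The bosonic matter consists of a connection $A$ for a compact connected group with Lie algebra $\mathfrak g$, and of a scalar $\phi$ in an orthogonal representation, with an invariant potential. Their momenta are the densities $E$ and $p$. Either field may be absent.

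\begin{assumption}\label{ass}
No nonzero element of the centre of $\mathfrak g$ acts trivially on the scalars.
\end{assumption}

This holds for semisimple $\mathfrak g$ and for the standard model. It cannot be dropped (Remark \ref{r:centre}).

Let $F_\partial$ be the Fr\'echet manifold of smooth bosonic fields. The constraints $L_c,P_\xi,H_\lambda,M_\mu$ of \cite{CCF} are linear in their multipliers, so they define a smooth map $\Phi_{PC}$ from $F_\partial$ to a space $Y_{PC}$ of smooth sections. Its zero set is $C$. A point of $C$ is \emph{regular} if the derivative of $\Phi_{PC}$ is onto there.

Spinors $\psi$ are odd fields. They correct the structural constraint and the other constraints by terms of positive even degree in $\psi$. We will only use that the full constraint map has the form $\Phi^\psi=\Phi_{PC}+O(\psi^2)$.

\subsection{Smooth functionals and the BFV complex}

A map between Fr\'echet manifolds is smooth if and only if it is smooth along all smooth finite dimensional families. Open subsets of $F_\partial$ admit smooth partitions of unity, since the model space is nuclear \cite[16.10]{KM}.

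For $U\subset F_\partial$ open, let $\cA^{i,j,m}(U)$ be the space of smooth functions of a point of $U$, of $i$ multipliers, of $j$ elements of $Y_{PC}$ and of $m$ spinors, which are multilinear and alternating in each of the last three groups. These are the functionals with $i$ ghosts, $j$ ghost momenta and $m$ spinors. We put
\[
\cA^{i,j}=\prod_m\cA^{i,j,m},\qquad \cA^d=\prod_{i-j=d}\cA^{i,j}.
\]
The Hamiltonian vector field of a BFV action, such as those of \cite{CCS,CCF,CCFT}, is a differential on $\cA^\bullet$ of the form
\begin{equation}\label{e:Q}
Q=\partial+Q_1+Q_2+\cdots,\qquad Q_r\colon\cA^{i,j}\to\cA^{i+r,j+r-1}.
\end{equation}
Here the Koszul differential $\partial$ inserts $\Phi^\psi$ in a $Y_{PC}$-argument, and $Q_1$ acts on $\cA^{0,0}$ by differentiation along the Hamiltonian vector fields of the constraints. Nothing else about $Q$ will be used.

An element of $\cA^{i,0}$ \emph{vanishes on the constraint locus} if it vanishes at every solution of $\Phi^\psi=0$ over $U$ with values in a finite Grassmann algebra. Without spinors this means that it vanishes on $C\cap U$. As usual in singular reduction \cite{AGJ}, the smooth functions on the reduced phase space are
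\[
C^\infty(\underline{C}_U)=\frac{\{F\in\cA^{0,0}(U): Q_1F\text{ vanishes on the constraint locus}\}}{\{F\in\cA^{0,0}(U):F\text{ vanishes on the constraint locus}\}}.
\]

We need local versions of (i) and (ii). For a smooth map $\Phi$ with values in a Fr\'echet space $Y$, the Koszul complex consists in degree $j$ of the smooth functions $F(z;y_1,\dots,y_j)$ that are multilinear and alternating in the $y$'s, with $\partial F(z;\dots)=F(z;\Phi(z),\dots)$.

\begin{definition}
Let $\Phi(z)=0$. The map $\Phi$ is \emph{exact at $z$} if every neighbourhood $U$ of $z$ contains a neighbourhood $U'$ such that every cycle of positive degree on $U$ is a boundary on $U'$. It is \emph{reduced at $z$} if the same holds for every function on $U$ that vanishes on $\Phi^{-1}(0)$. In both cases we allow the given element to depend smoothly on parameters in an open subset of a Fr\'echet space, and we require the primitive to do so too.
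\end{definition}

If the given element is multilinear and alternating in some parameters, the primitive may be taken so as well: differentiate it once in each of them at zero and antisymmetrize. Both properties are invariant under diffeomorphisms of the source and under multiplication of $\Phi$ by a smooth family of invertible operators.

For the identity map on a convex neighbourhood of $0\in Y$ we write $\iota$ instead of $\partial$. The operator
\[
\mathsf hF(y;y_0,\dots,y_j)=\int_0^1t^j\sum_a(-1)^aD_yF(ty;y_0,\dots,\widehat{y_a},\dots,y_j)\,y_a\,dt
\]
satisfies, by Cartan's formula for the Euler vector field,
\begin{equation}\label{e:poincare}
\iota\mathsf hF+\mathsf h\iota F=\begin{cases}F&j>0,\\ F-F(0)&j=0.\end{cases}
\end{equation}
Applying this homotopy to a variable $\ell$ alone, we see that $(z,o,\ell)\mapsto(\Phi(z),\ell)$ is exact, or reduced, if $\Phi$ is.

\subsection{Metric variables}

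Let $K$ be the second fundamental form and $\pi=(K-g\tr K)^\sharp\vol_g$. On the space $P$ of fields $(g,\pi,A,E,\phi,p)$ we have the usual constraints $\Phi=(H,J,G)\colon P\to Y$, given by
\begin{align*}
H&=-R(g)-\epsilon\,|\det g|^{-1}\big(\pi^{ab}\pi_{ab}-\tfrac12(\tr\pi)^2\big)+2\Lambda+H_{\rm m},\\
\int_\Sigma J(X)&=\int_\Sigma\pi^{ab}(\mathrm L_Xg)_{ab}+\langle E,\iota_XF_A\rangle+\langle p,\iota_Xd_A\phi\rangle,\\
\int_\Sigma\langle\mu,G\rangle&=\int_\Sigma\langle E,d_A\mu\rangle-\langle p,\mu\phi\rangle .
\end{align*}
The matter term $H_{\rm m}$ is a pointwise function of $g,\phi,p,E,F_A,d_A\phi$. The next lemma is a form of the comparison made in \cite{CS}.

\begin{lemma}\label{l:metric}
Near every point of $F_\partial$ there are coordinates $(z,o,\ell)$, with $z\in P$ and $\ell\in\Omega^{3,2}$, in which $\Phi_{PC}$ is obtained from $(\Phi(z),\ell)$ by a smooth family of invertible operators.
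\end{lemma}
\begin{proof}
The map $e\mapsto g$ has local trivializations $e=(g,o)$. The affine map $\omega\mapsto d_\omega e$ is onto, and its fibres are parametrized by the symmetric part $K$ of $\eta(d_\omega n,e)$. The structural constraint asks $d_\omega e$ to lie in a subbundle of $\Omega^{2,1}$ of rank at least six, on which $e\wedge$ is injective \cite[Appendix B]{CCF}. So $e\wedge$ maps this subbundle isomorphically onto $\Omega^{3,2}$, which has rank six. Hence $e$, $K$ and $\ell=e\,d_\omega e$ are coordinates, and $\omega$ differs from the torsion free connection with second fundamental form $K$ by a term linear and pointwise in $\ell$.

The constraints $L_c$ and $M_\mu$ are $\ell$ and $G$. When these vanish, the Gauss--Codazzi equations identify $P_\xi$ and $H_\lambda$ with the components of $(J,H)$ in the frame $(e,e_n)$, up to nonzero factors. In general the difference is a differential operator, with coefficients depending on the fields, applied to $(\ell,G)$. The resulting family is triangular with pointwise invertible diagonal.
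\end{proof}

It is therefore enough to decide where $\Phi$ is exact and reduced. From now on $C$ also denotes the zero set of $\Phi$.

\section{Boundary structure near a singular point}\label{s:sing}

Fix $z\in C$ and put $D=D\Phi(z)$. A multiplier $\zeta=(N,X,\mu)$ is paired with $Y$ by $\langle\zeta,\Phi\rangle=\int_\Sigma NH\vol+J(X)+\langle\mu,G\rangle$, where $\vol$ is the volume density of $z$.

\subsection{Killing initial data and finite dimensional slices}

Let $\kk$ be the space of multipliers that annihilate $\im D$. These are the Killing initial data of $z$ \cite{Mon,BC}. Let $\mathcal X^s$ be the space of variations with $\delta g,\delta A,\delta\phi\in H^{s+2}$ and $\delta\pi,\delta E,\delta p\in H^{s+1}$, so that $D\colon\mathcal X^s\to H^s$. With these weights the principal part of $D$ is
\[
(\Delta\tr\delta g-\dv\dv\delta g,\ -2\dv\delta\pi,\ -\dv\delta E).
\]
Its symbol is onto at every covector $\theta\neq0$, in both signatures, because $\theta\otimes\theta\neq g(\theta,\theta)g$.

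Let $R_0$ be the adjoint of the principal part for an auxiliary Riemannian metric. Then $DR_0$ is elliptic in the sense of Douglis and Nirenberg. It follows that $k=\dim\kk$ is finite and that $\im D$ is the annihilator of $\kk$. Choose a complement $\mathcal U$ of $\ker DR_0$ and a finite dimensional space $V$ of smooth variations such that $D$ maps $\mathcal E=R_0\,\mathcal U\oplus V$ isomorphically onto $\im D$. The inverse $\mathcal R$ is bounded from $\im D\subset H^s$ to $\mathcal X^s$ for every $s$. Choose also a basis $\zeta_a$ of $\kk$ and dual elements $y_a\in Y$, and put
\[
\Pi y=\sum_a\langle\zeta_a,y\rangle y_a,\qquad f_a=\langle\zeta_a,\Phi\rangle .
\]
Then $\Phi$ is equivalent to $((1-\Pi)\Phi,f_1,\dots,f_k)$, and $df_a(z)=0$.

\begin{lemma}\label{l:slice}
Let $W\subset\ker D$ be finite dimensional. For $(z',w,y)$ near $(z,0,0)$ in $P\times W\times\im D$ there is a unique $\Gamma(z',w,y)\in z'+w+\mathcal E$ near $z$ with $(1-\Pi)\Phi(\Gamma)=y$. The map $\Gamma$ is smooth, $\Gamma(z',0,(1-\Pi)\Phi(z'))=z'$, and $D_w\Gamma(z,0,0)$ is the inclusion of $W$.
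\end{lemma}
\begin{proof}
Write $\Gamma=z'+w+R_0u+v$ and solve for $(u,v)\in\mathcal U\times V$ by the implicit function theorem, at a fixed large $s$. The equation says that $\Phi(\Gamma)-y$ lies in the span of the smooth sections $y_a$. So $u$ solves a nonlinear elliptic system with smooth data, and is smooth \cite{ADN}. By linear elliptic regularity the linearized equation is invertible at every higher $s$, and the implicit function theorem gives smooth dependence at every level. The last two claims follow from uniqueness and from $W\subset\ker D$.
\end{proof}

\subsection{The index of the Taub forms}

The \emph{Taub form} of $\zeta\in\kk$ is $q_\zeta(x)=\frac12\langle\zeta,D^2\Phi(z)(x,x)\rangle$, for $x\in\ker D$.

\begin{definition}
An element $(N,X,\mu)\in\kk$ is \emph{future causal} if $\Sigma$ is space-like, $N\geq|X|_g$ everywhere and $N\not\equiv0$. The solution $z$ is \emph{stationary} if $\kk$ has a future causal element.
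\end{definition}

\begin{lemma}\label{l:index}
Let $0\neq\zeta\in\kk$. Then $q_\zeta$ has infinite negative index unless $\zeta$ is future causal, and infinite positive index unless $-\zeta$ is future causal.
\end{lemma}
\begin{proof}
It suffices to prove the first claim. Suppose first that $(N,X)\not\equiv0$. Let $u$ be a local function with space-like differential. Let $b$ be a symmetric tensor supported in its domain, traceless and with $b(\nabla u,\cdot)=0$. For constants $\alpha,\beta$ let $x_\lambda$ be the variation
\[
\delta g=\lambda^{-1}\alpha\,b\cos\lambda u,\qquad\delta\pi=\beta\,b^\sharp\vol\,\sin\lambda u,
\]
with no matter component. As $\lambda\to\infty$, $x_\lambda$ tends weakly to zero in $\mathcal X^{-1}$. The terms of order $\lambda$ in $Dx_\lambda$ vanish by the conditions on $b$. So $Dx_\lambda$ tends weakly to zero in $L^2$, hence strongly in $H^{-1}$. Therefore $\tilde x_\lambda=x_\lambda-\mathcal RDx_\lambda\in\ker D$ differs from $x_\lambda$ by $o(1)$ in $\mathcal X^{-1}$.

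After an integration by parts, the expression defining $q_\zeta$ is continuous on $\mathcal X^{-1}$. Omitting matter terms, terms of lower order, and terms containing $\tr\delta g$, $\dv\delta g$ or $\tr\delta\pi$, it reads
\[
\int_\Sigma\Big(\tfrac14N\,\nabla_c\delta g_{ab}\nabla^c\delta g^{ab}-\epsilon N\frac{\delta\pi^{ab}\delta\pi_{ab}}{|\det g|}\Big)\vol+\delta\pi^{ab}\nabla_X\delta g_{ab}.
\]
Consequently
\begin{equation}\label{e:wave}
q_\zeta(\tilde x_\lambda)\longrightarrow\frac12\int_\Sigma b^{ab}b_{ab}\Big[\tfrac14N\alpha^2g(du,du)-\epsilon N\beta^2-\alpha\beta\,X(u)\Big]\vol .
\end{equation}
In the space-like case there is a point with $N<|X|$. There we take $du$ of unit length with $X(u)=|X|$, and $(\alpha,\beta)=(2,1)$, so that the bracket is $2(N-|X|)<0$. In the time-like case there are a point and a space-like $du$ with $(N,X(u))\neq0$. The bracket is then an indefinite form in $(\alpha,\beta)$, and we can make it negative. In both cases we can choose $b$ supported near that point, with $b^{ab}b_{ab}\geq0$ and not identically zero. The limit \eqref{e:wave} is then negative. Since $\tilde x_\lambda$ tends weakly to zero, a sparse sequence of values of $\lambda$ gives almost $q_\zeta$-orthogonal vectors. They span negative subspaces of every dimension.

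Suppose now that $N=X=0$. Then $d_A\mu=0$ and
\[
q_\zeta=\int_\Sigma\langle\delta E,[\delta A,\mu]\rangle-\langle\delta p,\mu\,\delta\phi\rangle .
\]
The map $(\delta g,\delta\pi)\mapsto(DH,DJ)$ has range of finite codimension. So, up to finitely many linear conditions, every matter variation in $\ker DG$ extends to an element of $\ker D$, and it suffices to work on $\ker DG$. Let $M_0\subset\ker DG$ be defined by $\delta A=\delta\phi=0$. The form $q_\zeta$ vanishes on $M_0$.

We claim that $(\delta E,\delta p)\mapsto([\mu,\delta E],\mu\,\delta p)$ has infinite rank on $M_0$. The covariant divergence has range of finite codimension, so all $\delta p$ in a subspace of finite codimension occur in $M_0$. This proves the claim if $\mu$ acts nontrivially on the scalars. Otherwise $\mu$ is not central, by Assumption \ref{ass}. We then take $\delta p=0$ and $\delta E$ divergence free with values in the parallel subbundle $[\mu,\mathfrak g]$, on which $\operatorname{ad}_\mu$ is injective. Such $\delta E$ form an infinite dimensional space, because the symbol of the divergence is surjective and not injective. This proves the claim.

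Finally, all $(\delta A,\delta\phi)$ in a subspace of finite codimension occur in $\ker DG$. So the isotropic space $M_0$ pairs with $\ker DG$ with infinite rank. This gives subspaces of signature $(r,r)$ for every $r$.
\end{proof}

\subsection{Extension along the fibres}

A quadratic map with values in $\R^k$ is \emph{$r$-indefinite} if every nonzero linear combination of its components has positive and negative index at least $r$. On a finite dimensional space this is an open condition. Put $r_0=0$ and $r_k=r_{k-1}+k^2+1$.

A family $\mm_\sigma$ of linear functionals on $C^\infty(B)$ is called \emph{smooth} if $t\mapsto\mm_{\sigma(t)}F(\cdot,t)$ is smooth for every smooth finite dimensional family $\sigma(t)$ and every smooth function $F(w,t)$. The following theorem is proved in Appendix \ref{a:tech}.

\begin{theorem}\label{thm:ext}
Let $B$ be a ball about $0$ in a finite dimensional space $W$, and let $s$ range in an open subset of a Fr\'echet space. Let $f(w,s)\in\R^k$ be smooth for $w\in B$, with $f(0,s)=0$ and with $D^2_wf(0,s_0)$ $r_k$-indefinite. Then for $(s,c)$ near $(s_0,0)$ there is a smooth family $\mm_{s,c}$ of linear functionals on $C^\infty(B)$ such that
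\begin{enumerate}
\item[(a)] $\mm_{s,c}F=0$ whenever $F$ vanishes on $\{w\in B:f(w,s)=c\}$;
\item[(b)] $\mm_{s,0}F=F(0)$.
\end{enumerate}
Moreover, $0$ is a limit of regular zeros of $f(\cdot,s_0)$.
\end{theorem}

We apply it in a form that allows auxiliary variables.

\begin{proposition}\label{p:local}
Let $f$ be a smooth $\R^h$-valued map near $(z,0)\in P\times\R^l$, with $f=0$ and $df=0$ at that point. Suppose that its Hessian is $r_h$-indefinite on $\ker D\oplus\R^l$. Then $\Phi_f=((1-\Pi)\Phi,f)$ is exact and reduced at $(z,0)$. Near that point its regular zeros are dense in its zero set.
\end{proposition}
\begin{proof}
By compactness of the unit sphere in $\R^h$, the Hessian is $r_h$-indefinite on a finite dimensional subspace $W$. We extend $\Gamma$ to $P\times\R^l$, letting it act by translation on the second factor, and write $x$ for points of this product. Apply Theorem \ref{thm:ext} with $s=(x,y)$ to the map
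\[
w\mapsto f(\Gamma(x,w,y))-f(\Gamma(x,0,y)).
\]
Its Hessian at the base point is that of $f$ on $W$. Given a neighbourhood $U$, take $B$ so small that the relevant values of $\Gamma$ lie in $U$. For a function $F$ on $U$ define
\[
TF(x,y,c)=\mm_{(x,y),\,c-f(\Gamma(x,0,y))}\big(F\circ\Gamma(x,\cdot,y)\big).
\]
This is defined and smooth for $x$ in a smaller neighbourhood and $(y,c)$ in a convex neighbourhood of $0$, also when $F$ depends on parameters. By (a) and (b),
\begin{equation}\label{e:T}
TF(x,y,c)=0\ \text{ if $F$ vanishes on }\Phi_f^{-1}(y,c),\qquad TF(x,\Phi_f(x))=F(x).
\end{equation}
We let $T$ act on the Koszul complex by treating the linear arguments as parameters. The function $F(\cdot;\Phi_f(\cdot)-(y,c),\dots)$ vanishes on $\Phi_f^{-1}(y,c)$, so the first property gives $T\partial=\iota T$. Define $\mathsf sF(x)=(\mathsf hTF)(x,\Phi_f(x))$, where $\mathsf h$ acts on the variable $(y,c)$. By \eqref{e:poincare} and \eqref{e:T},
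\[
\partial\mathsf sF+\mathsf s\partial F=\begin{cases}F&\text{in positive degree},\\ F-TF(\cdot,0,0)&\text{in degree zero}.\end{cases}
\]
The function $TF(\cdot,0,0)$ is zero if $F$ vanishes on $\Phi_f^{-1}(0)$. So $\Phi_f$ is exact and reduced.

If $x$ is a zero of $\Phi_f$ near $(z,0)$, the map $w\mapsto f(\Gamma(x,w,0))$ vanishes at $0$ and has $r_h$-indefinite Hessian. Its regular zeros give regular zeros of $\Phi_f$, since $(1-\Pi)\Phi$ has invertible derivative along $\mathcal E$. The last claim of Theorem \ref{thm:ext} shows that they accumulate at $x$.
\end{proof}

\begin{corollary}\label{c:nonstat}
If $z\in C$ is not stationary, then $\Phi$ is exact and reduced at $z$, and $z$ is a limit of regular points of $C$.
\end{corollary}
\begin{proof}
By Lemma \ref{l:index}, Proposition \ref{p:local} applies to $f=(f_1,\dots,f_k)$.
\end{proof}

\section{Boundary structure near a stationary point}\label{s:stat}

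Let now $z$ be stationary, and let $y_*=(1,0,0)\in Y$. A future causal $\zeta$ has $\langle\zeta,y_*\rangle=\int N\vol>0$. We may therefore choose the bases so that $y_k=y_*$. We put
\[
\kappa=f_k,\qquad f'=(f_1,\dots,f_{k-1}),\qquad\Phi'=\Phi-\kappa\,y_*,\qquad Z=\Phi'^{-1}(0).
\]
A point $z'\in Z$ is a solution of the constraints with cosmological constant $\Lambda-\kappa(z')/2$. The span of $\zeta_1,\dots,\zeta_{k-1}$ has no future causal element. So Proposition \ref{p:local} applies to $f'$, and $\Phi'$ is exact and reduced at $z$.

\subsection{Exactness}

\begin{proposition}\label{p:exact}
The map $\Phi$ is exact at every stationary point.
\end{proposition}
\begin{proof}
The Koszul complex of $\Phi$ is the mapping cone of multiplication by $\kappa$ on that of $\Phi'$. The latter has homology only in degree zero, where it consists of the restrictions of functions to $Z$. So it suffices that $\{\kappa\neq0\}$ be dense in $Z$ near $z$.

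By Lemma \ref{l:index}, for each nonzero $\zeta\in\kk$ at least one index of $q_\zeta$ is infinite. We can thus choose $W$ such that $D^2f'(z)$ is $r_{k-1}$-indefinite on $W$ and every nonzero $q_\zeta$ is definite on a $k$-dimensional subspace of $W$. Both properties persist for the Hessians along the slices $\Gamma(z',\cdot,0)$ near $z$.

Suppose that $\kappa$ vanishes on a neighbourhood in $Z$ of such a point $z'$. By Theorem \ref{thm:ext} this neighbourhood contains a regular zero of $f'$ on the slice through $z'$. There $d\kappa=\nu\cdot df'$ on the slice for some $\nu\in\R^{k-1}$, and the Hessian of $\kappa-\nu\cdot f'$ vanishes on $\ker df'$. This kernel has codimension $k-1$ in $W$, so it meets the $k$-dimensional definite subspace nontrivially, a contradiction.
\end{proof}

\subsection{The vanishing ideal}

Let $(N,X,\mu)$ be future causal. The Killing initial data equations express the second derivatives of $(N,X)$ linearly through its one-jet \cite{Mon,BC}. At a zero of $N$ the inequality $|X|\leq N$ would force this jet to vanish, and then $N\equiv0$. Hence $N>0$. The Hamiltonian vector field of $\langle\zeta,\Phi\rangle$ vanishes at $z$. So the time independent data $z$, with lapse $N$, shift $X$ and temporal gauge field $\mu$, solve the field equations on $\R\times\Sigma$. This is the \emph{Killing development}, and $\partial_t$ is a future causal Killing field on it. By a \emph{slice} we mean a space-like graph $t=u(x)$.

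\begin{definition}
A solution is \emph{exceptional} if it is stationary and none of its Killing developments has a maximal slice.
\end{definition}

Let $\mathcal H[u]$ be the mean curvature of the graph of $u$ in a Killing development. The linearization $\mathcal L$ of $\mathcal H$ is elliptic, and it annihilates constants because $\partial_t$ is Killing. By the maximum principle and the vanishing of the index,
\begin{equation}\label{e:jacobi}
(\dot u,\dot c)\mapsto\mathcal L\dot u-\dot c\quad\text{is an isomorphism on }\Big\{\int\dot u\vol=0\Big\}\times\R .
\end{equation}

We also use the standard Cauchy theory \cite{CB,Rin}. In the wave and Lorenz gauges relative to a background metric and connection, the field equations become a system of quasilinear wave equations. Arbitrary data on a slice, not necessarily constrained, determine initial values for it: the lapse, the shift and the normal component of the connection are those of the background, and their time derivatives are given by the gauge conditions. If the data satisfy the constraints, the solution satisfies the field equations. If the background satisfies the field equations and induces the data, the solution is the background. Near a given smooth solution on a compact slab, the solution exists on the slab and depends smoothly on the data, the slice, the background and the cosmological constant.

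\begin{lemma}\label{l:flow}
Let $z$ be stationary and not exceptional. There are a smooth function $\tau$ near $z$ with $\tau(z)=0$, and a smooth map $\Psi(z',\sigma)\in P$ near $(z,0)\in P\times\R$, with the following property. Put $\beta=\kappa+\frac23\tau^2$. Then for $z'\in Z$
\[
\Psi(z',\tau(z'))=z',\qquad\Phi(\Psi(z',\sigma))=\big(\beta(z')-\tfrac23\sigma^2\big)y_* .
\]
\end{lemma}
\begin{proof}
Take a Killing development with a maximal slice, and a slab containing this slice and $\{t=0\}$. With this background, evolve $z'$ with cosmological constant $\Lambda-\kappa(z')/2$, and call the result $\mathbf g(z')$. By \eqref{e:jacobi} and the implicit function theorem, $\mathbf g(z')$ has a unique slice of constant mean curvature near the maximal one and with the same mean height. Let $\tau(z')$ be its mean curvature.

On this slice add $\frac13(\sigma-\tau(z'))$ times the induced metric to the second fundamental form. This leaves $J$ and $G$ unchanged, and it adds $\frac23(\tau(z')^2-\sigma^2)$ to $H$. Evolve the new data with background $\mathbf g(z')$ and cosmological constant $\Lambda-\frac12(\beta(z')-\frac23\sigma^2)$. Let $\Psi(z',\sigma)$ be the data induced on $\{t=0\}$. If $z'\in Z$, both evolutions start from constrained data, which gives the second identity. If moreover $\sigma=\tau(z')$, the second evolution is $\mathbf g(z')$, which gives the first.
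\end{proof}

\begin{proposition}\label{p:reduced}
If $z$ is stationary and not exceptional, then $\Phi$ is reduced at $z$, and $z$ is a limit of regular points of $C$.
\end{proposition}
\begin{proof}
The Taub form of a future causal element may have finite negative index. We enlarge that index by replacing $\sigma$ with many variables. Let $l=r_k$ and consider on $P\times\R^l$ the map
\[
\widehat\Phi(z',v)=\big(\Phi'(z'),\ \beta(z')-\tfrac23|v|^2\big).
\]
The combination $\nu\cdot f'+a(\beta-\frac23|v|^2)$ has quadratic part $q_\zeta+\frac23a\,(d\tau)^2-\frac23a|v|^2$, where $\langle\zeta,y_*\rangle=a$. If $a=0$ and $\nu\neq0$, both indices are infinite. If $a>0$, then $-\zeta$ is not future causal, so the positive index is infinite, while the negative index is at least $l$. The case $a<0$ is symmetric. Hence Proposition \ref{p:local} applies to $\widehat\Phi$. At a regular zero with $v=0$ the zero set is tangent to all the $v$-directions. So the zeros with $v\neq0$ are dense in the zero set.

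Let $F$ vanish on $C$ near $z$, and put $\widetilde F=F\circ\Psi$. The functions
\[
F_0(z',v)=\frac{\widetilde F(z',|v|)+\widetilde F(z',-|v|)}2,\qquad F_1(z',v)=\frac{\widetilde F(z',|v|)-\widetilde F(z',-|v|)}{2|v|}
\]
are smooth, by Whitney's theorem that an even smooth function of $\sigma$ is a smooth function of $\sigma^2$ \cite{Whi}, applied along finite dimensional families. By Lemma \ref{l:flow} they vanish at the zeros of $\widehat\Phi$ with $v\neq0$, hence at all zeros. So they are boundaries for $\widehat\Phi$.

Now substitute $v=(\tau(z'),0,\dots,0)$. This turns $\widehat\Phi$ into $(\Phi',\kappa)$, which is equivalent to $\Phi$. It turns $F_0+\tau F_1$ into $F(\Psi(z',\tau(z')))$, which is therefore a boundary for $\Phi$. The difference between this function and $F$ vanishes on $Z$, so it is a boundary for $\Phi'$. Thus $\Phi$ is reduced.

Finally, take zeros $(z_j,v_j)\to(z,0)$ of $\widehat\Phi$ with $v_j\neq0$. The points $\Psi(z_j,|v_j|)$ lie in $C$ and tend to $z$. Differentiating the second identity of Lemma \ref{l:flow} in $\sigma$ shows that $y_*$ is in the image of $D\Phi$ at these points. So they are not stationary, and Corollary \ref{c:nonstat} applies to them.
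\end{proof}

\subsection{Existence of maximal slices}

\begin{lemma}\label{l:max}
Suppose that, in a Killing development, every orbit of $\partial_t$ can be joined to every other one by a future time-like curve. Then there is a maximal slice.
\end{lemma}
\begin{proof}
By compactness there is $T$ such that $(T,x')$ is in the chronological future of $(0,x)$ for all $x,x'\in\Sigma$. If $u$ defines a slice, then $t-u$ increases along future time-like curves, so the oscillation of $u$ is at most $T$.

We solve $\mathcal H[u]=s\mathcal H[0]+c$, with $\int u\vol=0$, for $s$ going from $1$ to $0$, starting from $(u,c)=(0,0)$. Openness follows from \eqref{e:jacobi}. The flow of $\partial_t$ preserves the volume of a slice and is transversal to it, so $\mathcal H[u]$ has zero mean for a positive weight. Hence $|c|\leq\sup|\mathcal H[0]|$, and $c=0$ when $s=0$. Bartnik's gradient estimate \cite[Theorem 3.1]{Bar} states that closed slices in a fixed compact region, whose mean curvatures are restrictions of functions bounded in $C^1$, are uniformly space-like. The equation is then uniformly elliptic, and the usual higher estimates give closedness.
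\end{proof}

\begin{proposition}\label{p:noexc}
A solution is not exceptional in each of the following cases:
\begin{enumerate}
\item it has Killing initial data with $N>|X|$ everywhere;
\item $\Lambda\neq0$ and the bosonic matter consists of scalars without potential, or is absent;
\item $\Lambda=0$ and there is no bosonic matter.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Every path $\gamma$ in $\Sigma$ has the time-like lift $r\mapsto(Mr,\gamma(r))$ for $M$ large. So Lemma \ref{l:max} applies.

(2) Rescale $g$ and $p$ by the same constant, keeping $\pi$ and $\phi$ fixed. Then $J$ is multiplied by this constant and $H-2\Lambda$ by its inverse. Differentiating at a solution gives $2\Lambda y_*\in\im D$. So $\int N\vol=0$ on $\kk$, and no solution is stationary.

(3) Let $\alpha$ be the one-form dual to $\partial_t$ in a Killing development, and $\mathcal F=d\alpha$. Since the Ricci tensor vanishes, $d{*\mathcal F}=0$. The $\partial_t$-energy current of the Maxwell field $\mathcal F$ is a multiple of
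\[
\iota_{\partial_t}\mathcal F\wedge*\mathcal F-\mathcal F\wedge\iota_{\partial_t}{*\mathcal F}.
\]
Both terms are exact, because $\iota_{\partial_t}\mathcal F=-d|\partial_t|^2$ and $\iota_{\partial_t}{*\mathcal F}$ is closed. So the energy is zero. Its density is nonnegative, and it is positive where $\partial_t$ is time-like and $\mathcal F\neq0$. Hence $|\partial_t|^2$ is locally constant where it is negative, and therefore constant. If it is negative we are in case (1).

Let $\partial_t$ be null everywhere. By the Raychaudhuri equation it has no twist, so locally $\alpha=w^2du$ with $w>0$. In coordinates $(u,t,x^1,x^2)$ the metric is $2w^2du\,dt+\gamma_{ab}dx^adx^b$, plus terms in $du\,dx^a$ and $du^2$, and it does not depend on $t$. Substitute $(u_0+\lambda u,\,t/\lambda)$ for $(u,t)$ and let $\lambda\to0$. We find that the warped product $2w^2du\,dt+\gamma$, with $w$ and $\gamma$ frozen at $u_0$, is Ricci flat. This means $\mathrm{Ric}(\gamma)=2\nabla^2w/w$ and $w\Delta w+|\nabla w|^2=0$. In two dimensions it follows that
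\[
\nabla^2w=-\frac{|\nabla w|^2}{2w}\,\gamma,\qquad\text{so that}\qquad db=-3b\,d\log w\quad\text{for }b=|d\log w|_\gamma^2,
\]
along the leaves of $\alpha$. The function $b$ does not depend on the choice of $u$, so it is defined on all of $\Sigma$. At a positive maximum of $b$ the last equation would give $b=0$. Hence $b\equiv0$ and $\alpha$ is closed.

The restriction of $\alpha$ to $\Sigma$ is closed and has no zeros, so it is not exact. Any two points are thus joined by a path $\gamma_0$ with $\int_{\gamma_0}\alpha=-a<0$. The flow of a vector field $V$ with $\alpha(V)=1$ preserves $\alpha$. Moving $\gamma_0(r)$ along it for the time $-ar-\int_0^r\alpha(\dot\gamma_0)$, for $r\in[0,1]$, gives a path with the same end points on which $\alpha$ is constantly $-a$. Its lift as in (1) is time-like for $M$ large, and Lemma \ref{l:max} applies.
\end{proof}

\section{The BFV formalism}\label{s:BFV}

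We return to the Palatini--Cartan variables and include the spinors. A point of $F_\partial$ is called exceptional if it lies in $C$ and its metric data are exceptional.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be closed and connected, and either space-like or time-like. Consider Palatini--Cartan gravity coupled to Yang--Mills, scalar and spinor fields, under Assumption \ref{ass}. Let $U\subset F_\partial$ be open and let $Q$ be a BFV differential \eqref{e:Q}.
\begin{enumerate}
\item The Koszul complex $(\cA^{i,\bullet}(U),\partial)$ is exact in positive degrees. The BFV cohomology vanishes in negative degrees. In nonnegative degrees it is the cohomology of $Q_1$ on $\cA^{\bullet,0}(U)/\partial\cA^{\bullet,1}(U)$.
\item If $U$ has no exceptional point, then $\partial\cA^{i,1}(U)$ consists exactly of the elements of $\cA^{i,0}(U)$ that vanish on the constraint locus. Taking the component without ghosts gives an isomorphism of algebras
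\[
H^0(\cA^\bullet(U),Q)\cong C^\infty(\underline C_U).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\partial_0$ be the insertion of $\Phi_{PC}$, and treat ghosts and spinors as parameters. Near a point outside $C$, some linear functional of $\Phi_{PC}$ is nowhere zero. Dividing by it and taking the exterior product with the functional contracts the complex. At the points of $C$, the map $\Phi_{PC}$ is exact by Lemma \ref{l:metric}, Corollary \ref{c:nonstat} and Proposition \ref{p:exact}. Since $\partial_0$ is linear over functions, a partition of unity shows that it is exact in positive degrees on $U$. If $U$ has no exceptional point, the same argument with Proposition \ref{p:reduced} shows that every element of $\cA^{i,0,m}$ that vanishes on $C$ is a $\partial_0$-boundary. In that case the regular points are also dense in $C\cap U$.

The operator $\partial-\partial_0$ raises the spinor degree $m$. If $F$ is a $\partial$-cycle of positive degree, its lowest component $F_m$ is a $\partial_0$-cycle, so $F_m=\partial_0G_m$. The cycle $F-\partial G_m$ starts in higher degree. Iterating, we get $F=\partial\sum_mG_m$. Thus $\partial$ is exact in positive degrees.

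The equation $Q^2=0$ gives $\partial Q_1+Q_1\partial=0$. So the projection of $\cA^\bullet$ onto $\cA^{\bullet,0}/\partial\cA^{\bullet,1}$ is a surjective chain map. Filter its kernel by the ghost degree $i$. The filtration is complete, and its graded pieces are the complexes $\cdots\to\cA^{i,2}\to\cA^{i,1}\to\partial\cA^{i,1}\to0$, which are exact. The same iteration shows that the kernel is acyclic. This proves (1).

For (2), elements of $\partial\cA^{i,1}$ clearly vanish on the constraint locus. Conversely, let $F$ vanish there, with lowest component $F_m$. Take a regular point $z\in C\cap U$ and spinors $\psi_1,\dots,\psi_m$, and put $\psi=\sum\theta_a\psi_a$, with Grassmann generators $\theta_1,\dots,\theta_m$. Since $D\Phi_{PC}(z)$ is onto, we can solve $\Phi^\psi=0$ order by order, adding a nilpotent correction to $z$. The value of $F$ at this solution is a nonzero multiple of $\theta_1\cdots\theta_m\,F_m(z;\psi_1,\dots,\psi_m)$. So $F_m$ vanishes at the regular points, hence on $C\cap U$, and $F_m=\partial_0G_m$. The element $F-\partial G_m$ again vanishes on the constraint locus, and iterating gives $F\in\partial\cA^{i,1}$. The cases $i=0$ and $i=1$, together with (1), identify $H^0$ with $C^\infty(\underline C_U)$.
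\end{proof}

\begin{corollary}\label{cor:main}
The BFV complex has no negative cohomology, and its cohomology in degree zero is the algebra of smooth functions on the whole reduced phase space, in each of the following cases:
\begin{enumerate}
\item gravity, with or without spinors, for every $\Lambda$;
\item gravity with scalars without potential, with or without spinors, for $\Lambda\neq0$;
\item every theory in Theorem \ref{thm:main}, when $\Sigma$ is time-like.
\end{enumerate}
In general, a point that Theorem \ref{thm:main}(2) does not cover has a causal Killing field, and each of its causal Killing fields is null somewhere.
\end{corollary}
\begin{proof}
Stationary points exist only on space-like boundaries. The rest follows from Proposition \ref{p:noexc}.
\end{proof}

\begin{remark}\label{r:centre}
Assumption \ref{ass} is necessary in the Yang--Mills theory of \cite{CCF}. Let $\mu_0$ be a nonzero constant in the centre of $\mathfrak g$ and let $\mu^\dagger$ be the ghost momentum. Then $\int_\Sigma\langle\mu_0,\mu^\dagger\rangle$ is $Q$-closed of degree $-1$, since $\int_\Sigma\langle\mu_0,G\rangle$ vanishes identically and the ghost terms are total derivatives or commutators. If $C$ is not empty it is not exact, because the component in $\cA^{0,1}$ of a $Q$-boundary vanishes on $C$. So the BFV complex of Einstein--Maxwell theory on a closed boundary is not a resolution.
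\end{remark}

\appendix
\section{Technical results}\label{a:tech}

We prove Theorem \ref{thm:ext} by induction on $k$. For $k=0$ we take $\mm F=F(0)$. Let $k\geq1$ and assume the theorem for $k-1$. We may shrink $B$ freely, since a family for a smaller ball also serves for a larger one.

\subsection{Nonzero differential}

\begin{lemma}\label{l:reg}
The conclusions of Theorem \ref{thm:ext} hold if $D_wf(0,s_0)\neq0$ and $D^2_wf(0,s_0)$ is $(r_{k-1}+1)$-indefinite.
\end{lemma}
\begin{proof}
After linear changes of coordinates, write $f=(f',f_k)$ and $w=(w',w_*)$ with $\partial_{w_*}f_k(0,s_0)\neq0$. Let $w(w',s,c_k)$ be the solution of $f_k=c_k$ with first coordinates $w'$. Consider
\[
\bar f(w';s,c_k)=f'(w(w',s,c_k),s)-f'(w(0,s,c_k),s).
\]
At the base point, the Hessian of $\nu\cdot\bar f$ is the restriction to the hyperplane $\ker Df_k$ of the Hessian of $\nu\cdot f'-af_k$, for a suitable number $a$. So the Hessian of $\bar f$ is $r_{k-1}$-indefinite. The inductive hypothesis gives functionals $\bar\mm$, and we put
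\[
\mm_{s,c}F=\bar\mm_{(s,c_k),\;c'-f'(w(0,s,c_k),s)}\,F(w(\cdot,s,c_k)).
\]
Properties (a) and (b) are inherited, because $w(0,s,0)=0$. Regular zeros of $\bar f(\cdot;s_0,0)$ give regular zeros of $f(\cdot,s_0)$.
\end{proof}

\begin{lemma}\label{l:quad}
If $q\colon W\to\R^k$ is quadratic and $r_k$-indefinite, there are $a_0,\dots,a_k\in W$ such that
\[
q\Big(a_0+\sum_iv_ia_i\Big)=(v_1^2-1,\dots,v_k^2-1).
\]
\end{lemma}
\begin{proof}
We first show that an $(r_{k-1}+1)$-indefinite quadratic map is onto. This is clear for $k=1$, so let $k\geq2$. Passing to a complement of the common kernel, we may assume $Dq(w)\neq0$ for $w\neq0$. Apply Lemma \ref{l:reg} at such a point. We have $\mm_c1\neq0$ for small $c$, so by (a) the nearby fibres are not empty. Hence the image of $q$ contains a neighbourhood of $q(w)$. If $q(w)=0$ for some $w\neq0$, homogeneity gives surjectivity. Otherwise $q$ is proper, and $q(W\setminus0)$ is open and closed in the connected set $\R^k\setminus0$.

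Now choose successively $a_0$ with $q(a_0)=(-1,\dots,-1)$ and $a_i$ with $q(a_i)$ the $i$-th unit vector, each orthogonal to the previous ones for all components of $q$. This imposes at most $k^2$ linear conditions, which leave $q$ $(r_{k-1}+1)$-indefinite.
\end{proof}

\subsection{An approximate solution}

Suppose that $q(w,s)$ is smooth, vanishes to second order at $w=0$ for all $s$, and has $r_k$-indefinite Hessian at $(0,s_0)$. We treat $L\in\mathrm{Hom}(W,\R^k)$ as an independent variable and put $f^L(w,s)=Lw+q(w,s)$.

\begin{lemma}\label{l:approx}
For $(s,L,c)$ near $(s_0,0,0)$ there is a smooth family $\nn_{s,L,c}$ with property {\rm(a)} for $f^L$ such that, for all smooth finite dimensional families $s(t)$ and $F(w,t)$, the function
\[
F(0,t)-\nn_{s(t),L,0}F(\cdot,t)
\]
vanishes to infinite order on $\{L=0\}$. Moreover, $0$ is a limit of regular zeros of $q(\cdot,s_0)$.
\end{lemma}
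\begin{proof}
We interpolate $F$ at $2^k$ real points of the fibre at distance about $\tau$ from $0$, and then extrapolate to $\tau=0$.

\emph{Interpolation.} Apply Lemma \ref{l:quad} to the quadratic term of $q(\cdot,s_0)$, and write $w(v)=a_0+\sum v_ia_i$. The equation
\[
\hat Lw(v)+\tau^{-2}q(\tau w(v),s)=\hat c
\]
is smooth in all its variables, also at $\tau=0$. At $(\tau,s,\hat L,\hat c)=(0,s_0,0,0)$ it has the $2^k$ simple roots $(\pm1,\dots,\pm1)$. So there is $\varepsilon\in(0,1)$ such that, for $|\tau|,|\hat L|,|\hat c|<\varepsilon$ and $s$ near $s_0$, it has smooth simple roots $v^j$ near these, with $\tau w(v^j)\in B$. For $s=s_0$ and $\hat L=\hat c=0$ they give the last claim.

Let $\mathcal P$ be the span of the square-free monomials in $v$. Evaluation at the points $(\pm1,\dots,\pm1)$ is an isomorphism from $\mathcal P$ to $\R^{2^k}$. Shrinking $\varepsilon$ and the neighbourhood of $s_0$, we get smooth weights $b_j$ with
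\[
\sum_jb_j\,\wp(v^j)=\wp(0)\qquad\text{for all }\wp\in\mathcal P.
\]
Put $r=(|L|^4+|c|^2)^{1/4}$. For $r/\varepsilon<\tau<\varepsilon$ set $\hat L=L/\tau$ and $\hat c=c/\tau^2$, and define
\[
S_\tau F=\sum_jb_j\,F(\tau w(v^j)).
\]
The points $\tau w(v^j)$ lie on the fibre $f^L=c$.

\emph{Smoothness of the interpolation.} Fix families $s(t)$, $F(w,t)$ and a value $t_0$. We claim that there is a smooth function $\rho(\tau,t,L,c)$ near $(0,t_0,0,0)$ with
\begin{equation}\label{e:rho}
\rho=S_\tau F\quad\text{for }\tau>r/\varepsilon,\qquad\rho(0,t,L,0)=F(0,t).
\end{equation}
Write $\lambda=(\tau,t,L,c)$ and $\lambda_0=(0,t_0,0,0)$, and let
\[
g(v,\lambda)=f^L\Big(\tau a_0+\sum v_ia_i,\,s(t)\Big)-c .
\]
The components of $g(\cdot,\lambda_0)$ vanish to second order, and their quadratic parts are close to $v_1^2,\dots,v_k^2$. In each degree $d\leq k+1$, the multiples of these quadratic parts and the square-free monomials span the homogeneous polynomials. Indeed this is true for the $v_i^2$ and is an open condition, which we impose on the neighbourhood of $s_0$. There is no square-free monomial of degree $k+1$. So by Nakayama's lemma $\mathcal P$ spans the smooth germs in $v$ modulo $g(\cdot,\lambda_0)$.

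Malgrange's preparation theorem \cite[Ch.~V]{Mal} says that the square-free monomials then generate the smooth germs in $(v,\lambda)$ modulo $g$, as a module over the germs in $\lambda$. Thus, near $(0,\lambda_0)$,
\[
F\Big(\tau a_0+\sum v_ia_i,\,t\Big)=\wp_\lambda(v)+\sum_ig_i(v,\lambda)F_i(v,\lambda),
\]
with $\wp_\lambda\in\mathcal P$ smooth in $\lambda$. Put $\rho(\lambda)=\wp_\lambda(0)$. Evaluating at the zeros $v=\tau v^j$ of $g$ gives the first identity in \eqref{e:rho}. Evaluating at $v=0$, which is a zero of $g$ when $\tau=0$ and $c=0$, gives the second.

\emph{Extrapolation.} There is a continuous rapidly decreasing function $\varphi$ on $[1,\infty)$ with $\int\varphi=1$ and $\int u^d\varphi(u)\,du=0$ for all $d\geq1$ \cite[Ch.~VI, \S3.2]{Ste}. Let $\chi$ be a cutoff function supported in $(-\varepsilon,\varepsilon)$ and equal to $1$ near $0$. Define
\[
\nn_{s,L,c}F=\int_1^\infty\varphi(u)\,\big(\chi(\tau)S_\tau F\big)\big|_{\tau=2ru/\varepsilon}\,du\quad\text{for }r>0,\qquad\nn_{s,0,0}F=F(0).
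\]
Property (a) is clear, and so is smoothness for $r>0$.

For $(t,L,c)$ near $(t_0,0,0)$, the functions $\rho$ and $\chi S_\tau F$ glue, by \eqref{e:rho}, to a smooth function $\tilde\rho(\tau,t,L,c)$ on $\tau\geq0$ with compact support in $\tau$. Regard $r\geq0$ as an independent variable in $\int\varphi(u)\tilde\rho(2ru/\varepsilon,t,L,c)\,du$. This integral is smooth. By the moment conditions it differs from $\rho(0,t,L,c)$ by a function that vanishes to infinite order at $r=0$. Each derivative of $r(L,c)$ is bounded by a power of $1/r$. Hence $\nn F-\rho(0,t,L,c)$ is smooth and vanishes to infinite order on $\{L=0,\ c=0\}$. The second identity in \eqref{e:rho} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

By Lemma \ref{l:reg} we may assume $D_wf(0,s_0)=0$. Write $f=L(s)w+q(w,s)$, with $q$ vanishing to second order. The statement on regular zeros is contained in Lemma \ref{l:approx}. It suffices to construct the functionals for $f^L$, with $(s,L)$ near $(s_0,0)$, and then to substitute $L=L(s)$.

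\emph{The error of the approximate solution.} For small $x\in W$ we have
\[
f^L(x+w,s)-f^L(x,s)=\big(L+D_wq(x,s)\big)w+q_x(w,s),
\]
with $q_x$ vanishing to second order at $w=0$. Apply Lemma \ref{l:approx} to $q_x$, with parameter $(x,s)$ and on a smaller ball, and define
\[
\mathsf eF(x,s,L)=F(x)-\nn_{(x,s),\,L+D_wq(x,s),\,0}\,F(x+\cdot).
\]
This is a smooth function of $x$, $s$ and $L+D_wq(x,s)$, and it vanishes to infinite order where the last argument is zero. If $F$ vanishes on a fibre of $f^L(\cdot,s)$, then so does $\mathsf eF(\cdot,s,L)$.

\emph{Rescaling.} For $\theta$ in the unit sphere of $\mathrm{Hom}(W,\R^k)$ and small $r\in\R$, consider
\[
\hat f(u;s,\theta,r)=\theta u+r^{-2}q(ru,s),\qquad|u|<1 .
\]
This family is smooth, also at $r=0$. At $u=0$ and $(s,r)=(s_0,0)$, its differential $\theta$ is nonzero and its Hessian is that of $q$. So Lemma \ref{l:reg} applies near every $\theta$. Properties (a) and (b) are preserved by convex combinations. A finite partition of unity on the sphere therefore gives a smooth family $\hat\mm_{s,\theta,r,\hat c}$ satisfying them, for all $\theta$ and for $(s,r,\hat c)$ near $(s_0,0,0)$.

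\emph{The correction.} Let $\hat\chi$ be a cutoff function supported in this range of $\hat c$, with $\hat\chi(0)=1$. For $L\neq0$ put $r=|L|$ and $\theta=L/r$, and define
\[
\nn'_{s,L,c}F=\hat\chi(c/r^2)\;\hat\mm_{s,\theta,r,c/r^2}\big(u\mapsto\mathsf eF(ru,s,L)\big).
\]
For $L=0$ put $\nn'=0$. Since $f^L(ru,s)=r^2\hat f(u;s,\theta,r)$, the functionals $\nn'$ have property (a).

Along a finite dimensional family, $\mathsf eF(ru,s(t),r\theta)$ is smooth in $(u,t,\theta,r)$. It vanishes to infinite order at $r=0$, because $r\theta+D_wq(ru,s)=O(r)$. So for every $d$ we can write $\nn'F=r^dG_d(t,\theta,r,c/r^2)$, with $G_d$ smooth and compactly supported in its last argument. A derivative in $(L,c)$ costs at most a factor $r^{-2}$. Hence all derivatives of $\nn'F$ tend to zero locally uniformly as $L\to0$, and $\nn'$ is a smooth family.

Finally put $\mm_{s,L,c}=\nn_{(0,s),L,c}+\nn'_{s,L,c}$. This is a smooth family with property (a). For $c=0$ we have $\nn'_{s,L,0}F=\mathsf eF(0,s,L)$, by (b) for $\hat\mm$ if $L\neq0$, and because both sides vanish if $L=0$. By the definition of $\mathsf e$ this gives $\mm_{s,L,0}F=F(0)$, which is (b). \qed

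\end{document}
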